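# Yukawa Couplings of General T-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the holomorphic Yukawa couplings of local $SU(5)_{GUT}$ models for arbitrary T-brane backgrounds, reconstructible or not, whose matter curves meet at an isolated point. We give closed formulas for the up-type and down-type couplings and sharp bounds on their ranks. We prove that every up-type, down-type or Dirac neutrino coupling allowed by the eigenvalues of the Higgs field is non-zero, and we classify the backgrounds whose up-type coupling has rank one. The $Z_3$ breaking of $E_7$, previously reported to have no Yukawa couplings, has couplings of ranks two and one. The $Z_4$ breaking of $E_8$ generically has rank three. With non-perturbative corrections included, we find an exact criterion for the up-type hierarchy $(1,\epsilon,\epsilon^2)$ at simple Yukawa points. It leads to a new $E_7$ model with this hierarchy in both quark sectors.

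## 1 Introduction

In F-theory GUTs, matter lives on curves in a seven-brane, and Yukawa couplings arise where these curves meet [1]. A single heavy up-type quark requires seven-brane monodromy [2]. This is described without branch cuts by T-branes, whose Higgs field $\Phi$ is not diagonalizable, and their couplings are given by a residue formula [3]. For diagonal $\Phi$, the rank of a coupling is bounded by the intersection number of the matter curves [4].

Beyond generic Yukawa points [2], the residue has been evaluated model by model. Chiou, Faraggi, Tatar and Walters [5] found vanishing couplings for a $Z_3$ T-brane in $E_7$, and rank one couplings for a $Z_4$ T-brane in $E_8$. Marchesano, Regalado and Zoccarato [6] catalogued block reconstructible $E_8$ models, including the non-perturbative effects of [7, 8] to first order. They reported another vanishing for a $Z_3$ block and left non-reconstructible backgrounds open. Carta, Marchesano and Zoccarato [9] used the vanishing result of [5] to discard single-block models, and concluded that only one $E_7$ model has the hierarchy $(1,\epsilon,\epsilon^2)$.

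Here we treat all these backgrounds together. Theorems 1 and 2 give closed formulas and ranks. Theorem 3 shows that an allowed coupling never vanishes, which corrects the vanishing statements of [5, 6]. Theorem 4 lists all rank one up-type couplings, among them a non-reconstructible family. Theorem 5 determines the leading non-perturbative terms for all families, and leads to an $E_7$ model missing from [9].

Section 2 sets up the residue calculus. Section 3 contains the main results and the $E_7$ and $E_8$ models. The longer proofs are in the Appendix.

## 2 T-branes

### 2.1 Backgrounds and matter curves

Let $\mathcal O=\mathbb C\{x,y\}$, with maximal ideal $\mathfrak m$. Under $E_8\supset SU(5)_{GUT}\times SU(5)_\perp$,
$$\mathbf{248}\to(\mathbf{24},\mathbf 1)\oplus(\mathbf 1,\mathbf{24})\oplus\big[(\mathbf{10},\mathbf 5)\oplus(\bar{\mathbf 5},\mathbf{10})\oplus\text{c.c.}\big].$$
In holomorphic gauge, a background is any traceless holomorphic matrix $\Phi$ acting on $V=\mathcal O^5$.

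To include $U(1)$ symmetries, fix a $\Phi$-invariant splitting $V=\bigoplus V_i$, possibly the trivial one. Write $V_i\wedge V_j$ for $\Lambda^2V_i$ if $i=j$, and for $V_i\otimes V_j$ otherwise. The sectors are
$$\mathbf{10}_i:\ V_i,\qquad \bar{\mathbf 5}_{ij}:\ V_i\wedge V_j,\qquad \mathbf 5_{ij}:\ (V_i\wedge V_j)^*,\qquad \mathbf 1_{ij}:\ \mathrm{Hom}(V_i,V_j)\quad(i\ne j).$$
On a sector $E$ the background acts by a matrix $\Phi_E$. The localized modes form the space $E/\Phi_EE$, and the matter curve is $\det\Phi_E=0$ [3].

Let $\lambda_1,\dots,\lambda_5$ be the eigenvalues of $\Phi(0)$, each attached to its block. We call a coupling *allowed* if there are distinct labels, in the indicated blocks, that satisfy the last column of the following table.

| | Coupling | Invariant $t$ | Eigenvalue condition |
|---|---|---|---|
| (U) | $\mathbf{10}_i\,\mathbf 5_{ij}\,\mathbf{10}_j$ | $t(a,H,b)=H(b\wedge a)$ | $\lambda_\alpha=\lambda_\beta=0$, in blocks $i,j$ |
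| (D) | $\mathbf{10}_i\,\bar{\mathbf 5}_{jk}\,\bar{\mathbf 5}_{lm}$ | $t(a,H,H')=a\wedge H\wedge H'$ | $\lambda_\alpha=\lambda_\beta+\lambda_\gamma=\lambda_\delta+\lambda_\rho=0$, in blocks $i,j,k,l,m$ |
| (N) | $\mathbf 1_{ij}\,\bar{\mathbf 5}_{ik}\,\mathbf 5_{jk}$ | $t(S,H,H')=H'(S\cdot H)$ | $\lambda_\alpha=\lambda_\beta=-\lambda_\gamma$, in blocks $i,j,k$ |

**Standing assumption.** The coupling under study is localized at a point. Precisely, its three determinants are not identically zero, and:

- in (U) and (D), each $\mathbf{10}$ determinant is coprime to each $\mathbf 5$ or $\bar{\mathbf 5}$ determinant;
- in (N), the three determinants are pairwise coprime.

The curves may be singular, non-reduced or tangent to each other.

We call $\Phi$ *regular* if $\Phi(0)$ has one Jordan block for each eigenvalue. Reconstructible fields, which have a smooth spectral surface [3], are regular.

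### 2.2 The residue formula

For modes $\varphi_1,\varphi_2,\varphi_3$ in sectors with matrices $\Phi_1,\Phi_2,\Phi_3$, put $f_i=\det\Phi_i$ and $\eta_i=\mathrm{adj}(\Phi_i)\varphi_i$. Up to a constant, the coupling is [3]
$$Y=\mathrm{Res}\left[\frac{t(\eta_1,\eta_2,\varphi_3)}{f_1,\ f_2}\right],\qquad \mathrm{Res}\left[\frac g{f_1,\,f_2}\right]=\frac1{(2\pi i)^2}\oint_{|f_1|=\delta_1,\,|f_2|=\delta_2}\frac{g\,dx\wedge dy}{f_1f_2}.\tag{1}$$

The residue is odd under $f_1\leftrightarrow f_2$. We use three further standard properties [10, Ch. 5].

- **Cancellation.** If $f_1$ is coprime to $f_2$ and $f_2'$, and $gf_2'\equiv g'f_2 \bmod f_1$, then $\mathrm{Res}[g/(f_1,f_2)]=\mathrm{Res}[g'/(f_1,f_2')]$.
- **Duality.** $\mathrm{Res}[gh/(f_1,f_2)]=0$ for all $h$ if and only if $g\in(f_1,f_2)$.
- **Continuity.** Under a deformation, the sum of the residues at nearby common zeros varies continuously.

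The use of duality to study Yukawa ranks goes back to [4].

Invariance of $t$ shows that $Y$ vanishes when any one mode is pure gauge. It also gives
$$f_1\,t(\varphi_1,\eta_2,\eta_3)+f_2\,t(\eta_1,\varphi_2,\eta_3)+f_3\,t(\eta_1,\eta_2,\varphi_3)=0 .$$
By cancellation, any of the coprime pairs in the standing assumption may therefore be used in (1). In particular the up-type coupling is symmetric in the two $\mathbf{10}$'s.

### 2.3 A test for non-vanishing

**Lemma 1.** *If $Y(\cdot,\cdot,\varphi_3)=0$, then $t(u_1,u_2,\varphi_3(0))=0$ for all $u_1\in\ker\Phi_1(0)$ and $u_2\in\ker\Phi_2(0)$.*

*Proof.* Let $T$ be the matrix of $t(\cdot,\cdot,\varphi_3)$. By duality there are holomorphic matrices $G_1,G_2$ with
$$\mathrm{adj}(\Phi_1)^{\mathsf T}\,T\,\mathrm{adj}(\Phi_2)=f_1G_1+f_2G_2 .$$
Multiplying on the left by $\Phi_1^{\mathsf T}$ and using coprimality gives $\Phi_1^{\mathsf T}G_2=f_1G_2'$. Likewise $G_1\Phi_2=f_2G_1'$. Multiplying on both sides then gives $T=\Phi_1^{\mathsf T}G_1'+G_2'\Phi_2$. Now evaluate at the origin on $u_1,u_2$. ∎

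**Lemma 2.** *Let $N$ be nilpotent. In a Jordan basis, let $v$ be the covector that reads off the coefficient of the cyclic vector of one block. Suppose that this block has even size, or that some other block is no larger. Then there are an $N$-invariant two-form $H_0$ and a vector $u\in\ker N$ with $H_0(u\wedge\cdot)=v$.*

*Proof.* Write the given block as $\mathbb C[\zeta]/\zeta^q$ and the other as $\mathbb C[\zeta]/\zeta^p$, with $p\le q$. For $a$ in the second and $b$ in the first, let $H_0(a\wedge b)$ be the coefficient of $\zeta^{p-1}$ in $a(\zeta)b(-\zeta)$. This form is invariant, and $u=\zeta^{p-1}$ works. On a single block of even size $p$, the same expression is antisymmetric. ∎

## 3 GUT Models and arbitrary monodromy

### 3.1 Computation of the Yukawa couplings

For the up-type coupling, $V$ may now be any invariant summand of rank $2\le n\le5$, with no condition on the trace. For the down-type coupling, $n=5$ and $\mathrm{tr}\,\Phi=0$. Define
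$$P(z)=\det(z-\Phi)=\sum_k c_kz^k,\qquad A(z)=\mathrm{adj}(z-\Phi)=\sum_kA_kz^k .$$
For a matrix $M$, put $M_\Lambda(a\wedge b)=Ma\wedge b+a\wedge Mb$, and let $\Delta=\det\Phi_\Lambda$. The standing assumption says that $c_0$ and $\Delta$ are coprime.

**Theorem 1.** *For every such $\Phi$,*
$$Y_u(a,b,H)=\mathrm{Res}\left[\frac{H(A_0a\wedge A_1b)}{c_0,\ c_1}\right],\tag{2}$$
$$Y_d(a,H,H')=\mathrm{Res}\left[\frac{A_0a\wedge BH\wedge H'}{c_0,\ c_2}\right],\qquad B=(\Phi^2)_\Lambda+c_3 .\tag{3}$$

*Proof.* Where $c_0=c_1=0$, two eigenvalues vanish. In the down-type case, where $c_0=c_2=0$, the polynomial $P$ is odd. In both cases $\Delta=0$, so the denominators in (2) and (3) are coprime.

The identity $(z-\Phi)A(z)=P(z)$ gives $\Phi A_0=-c_0$ and $\Phi A_1=A_0-c_1$. Formula (1) becomes
$$Y_u=-\mathrm{Res}\left[\frac{H\big(\mathrm{adj}(\Phi_\Lambda)(A_0a\wedge b)\big)}{c_0,\ \Delta}\right],\qquad Y_d=-\mathrm{Res}\left[\frac{A_0a\wedge \mathrm{adj}(\Phi_\Lambda)H\wedge H'}{c_0,\ \Delta}\right].$$

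By Jacobi's identity, the $2\times2$ minors of an adjugate are divisible by the determinant. So $A_0a\wedge A_0b\equiv0 \bmod c_0$, and
$$\Phi_\Lambda(A_0a\wedge A_1b)\equiv-c_1\,A_0a\wedge b \pmod{c_0}.$$
Applying $\mathrm{adj}(\Phi_\Lambda)$ and using cancellation gives (2).

For (3) we claim that
$$A_0a\wedge B\Phi_\Lambda H\equiv-c_2\,A_0a\wedge H\pmod{c_0}.\tag{4}$$
On $\mathfrak{sl}_5$ the determinant is square-free, and diagonalizable matrices are dense in its zero set. It therefore suffices to take $\Phi=\mathrm{diag}(z_1,z_2,z_3,z_4,0)$. Then $A_0a\propto e_5$, and by symmetry we may take $H=e_1\wedge e_2$. With $s=z_1+z_2=-z_3-z_4$,
$$c_3=z_1z_2+z_3z_4-s^2,\qquad -c_2=s(z_3z_4-z_1z_2).$$
Hence $\Phi_\Lambda H=sH$ and $BH=(z_3z_4-z_1z_2)H$, which proves (4). Replacing $H$ by $\mathrm{adj}(\Phi_\Lambda)H$ in (4) and using cancellation gives (3). ∎

Define the *rank* $r_u$ as the codimension in $V$ of the modes $a$ with $Y_u(a,\cdot,\cdot)=0$, and define $r_d$ in the same way. These numbers bound the ranks of the Yukawa matrices for every choice of families and Higgs mode. Put
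$$\mu_u=\dim\mathcal O/(c_0,c_1),\qquad \mu_d=\dim\mathcal O/(c_0,c_2).$$

**Theorem 2.** *Always $r_u\le\mu_u$ and $r_d\le\mu_d$. If $\dim\ker\Phi(0)\le1$, then $r_u=\mu_u$. If $\Phi$ is regular, then $r_d=\mu_d$. In these cases a single generic Higgs mode attains the rank.*

*Proof.* Let $j=1$ for (2) and $j=2$ for (3). The coupling vanishes for $a\in\Phi V+c_jV$. Over the one-dimensional local ring $\mathcal O/(c_j)$, the cokernels of $\Phi$ and of the non-zero-divisor $\det\Phi$ have equal length [11, App. A]. This gives the bounds.

For the equalities we may assume that the relevant $\mu$ is positive. Then $\Phi(0)$ has one Jordan block with eigenvalue zero, of some size $\ell$. Its cyclic vector $e$ generates $V/\Phi V$.

In the up-type case $\ell\ge2$. At the origin $P=z^\ell R(z)$ with $R(0)\neq0$, and $A(z)e=R(z)\sum_{k<\ell} z^k\Phi^{\ell-1-k}e$. So $A_0e$ and $A_1e$ are independent there. By (2),
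$$Y_u(fe,ge,H)=\mathrm{Res}\left[\frac{hfg}{c_0,\ c_1}\right],\qquad h=H(A_0e\wedge A_1e).\tag{5}$$
For generic $H$ the function $h$ is a unit, and duality gives rank $\mu_u$.

In the down-type case, $u=(A_0e)(0)$ spans $\ker\Phi(0)$. On $\mathbb C^5/\mathbb Cu$ the induced matrix $\Phi'$ is regular and traceless, and $c_3(0)=-\frac12\mathrm{tr}\,\Phi'^2$. So $B$ acts on its exterior square as the traceless part of $\Phi'^2$. This is non-zero, because the minimal polynomial of $\Phi'$ has degree four. Hence $A_0e\wedge BH\wedge H'$ is a unit for generic $H,H'$, and $Y_d(fe,gH,H')$ has rank $\mu_d$. ∎

For $n=5$ one has $\Delta\equiv-c_1c_2^2 \bmod c_0$. The intersection number of the $\mathbf{10}$ and $\mathbf 5$ curves is thus $\mu_u+2\mu_d$. Theorem 2 is therefore sharper than the direct analogue of the bound in [4].

### 3.2 Allowed couplings and one heavy family

The next two theorems are proved in Appendices A.1 and A.2.

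**Theorem 3.** *For any background and any invariant splitting, a coupling (U), (D) or (N) that satisfies the standing assumption is a non-zero trilinear form on the localized modes if and only if it is allowed.*

The eigenvalues at the point thus decide whether a coupling is present. Its rank depends on more.

**Theorem 4.** *One has $r_u=1$ if and only if one of the following holds:*

1. *$\mu_u=1$, that is, $c_0$ and $c_1$ are local coordinates;*
2. *$\mu_u=2$, and $\Phi(0)$ has exactly two Jordan blocks with eigenvalue zero, of sizes $\ell\ge2$ and $1$.*

In the first case the Jordan block can have any size from two to five. Backgrounds of the second kind are not reconstructible. An example in $E_7$ is
$$\Phi=\begin{pmatrix}0&x+y&x\\1&x+y&0\\0&y&0\end{pmatrix},\qquad c_0=-xy,\quad c_1=-(x+y),\quad\Delta=-xy-(x+y)^2 .$$
Its $\mathbf{10}$ curve has a node at the Yukawa point, yet only one family couples there.

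### 3.3 $E_7\to SU(5)\times SU(3)\times U(1)$

Here $V$ has rank three and $\Phi(0)$ is nilpotent. The fields $\mathbf{10}_M$, $\mathbf 5_H$, $\bar{\mathbf 5}_H$ and $\bar{\mathbf 5}_M$ lie in $V$, $\Lambda^2V^*$, $\Lambda^2V$ and $\Lambda^3V^*$ respectively. On the last of these, $\Phi$ acts as $c_2$. The model embeds in Section 2.1 by adding the invertible block $\mathrm{diag}(\frac12c_2+1,\frac12c_2-1)$.

For regular $\Phi$, the up-type coupling is (5). Using the $\mathbf{10}_M$ and $\bar{\mathbf 5}_M$ curves in (1) gives
$$Y_d(fe,g,H)=\pm\mathrm{Res}\left[\frac{h'fg}{c_0,\ c_2}\right],\qquad h'=A_0e\wedge H .\tag{6}$$

The $Z_3$ background of [5], with $U(1)$ charge $-1$ for $\mathbf{10}_M$, has $P=(z+y)^3+x$. Thus $c_0=x+y^3$, $c_1=3y^2$ and $c_2=3y$. Take the families $1,y,y^2$ and write $h(0,y)=\sum h_ky^k$. Then
$$Y_u=\frac13\begin{pmatrix}h_1&h_0&0\\h_0&0&0\\0&0&0\end{pmatrix},\qquad Y_d=\pm\frac{h'(0)}3\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix}.\tag{7}$$
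The ranks are two and one.

The disagreement with [5] can be located. The up-type residue written there equals, by cancellation,
$$\mathrm{Res}\left[\frac{yF}{8y^3+x,\ 64y^3-x}\right]=\mathrm{Res}\left[\frac F{x,\ 72y^2}\right]=\frac{\partial_yF(0)}{72},$$
where $F$ is the product of the three wavefunctions. This vanishes for constant wavefunctions, but not in general.

The vanishing argument of [5] expands in the region $|y|^3\ll|x|$. That region cannot contain the cycle in (1), on which $f_1$ and $f_2$ have independent phases. In the down-type coupling of [5], the invariant contraction of the vectors $(1,2y,4y^2)$ and $(1,0,0)$ is $1$, so the factor $y^2$ found there is absent.

For generic parameters, the $Z_3$ block of the $3+2$ model in [6] is the same background in other coordinates. Its up-type coupling also has rank two.

### 3.4 $E_8\to SU(5)\times SU(4)\times U(1)$ and right-handed neutrinos

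The $Z_4$ background of [5] is $\Phi=(C-y)\oplus(4y)$, where $Ce_k=e_{k-1}$ for $k=2,3,4$ and $Ce_1=xe_4$. On $\mathbf{10}_M$, $\bar{\mathbf 5}_M$ and the singlet $(\mathbf 1,\mathbf 4)_{-5}$, it acts as $C-\alpha y$ with $\alpha=1,-3,5$ respectively. All these modes have the form $fe_4$.

As in [5], write a Higgs mode as $H=\varphi^{23}e_2\wedge e_3+\varphi^{34}e_3\wedge e_4$. The vector $K(s)=\mathrm{adj}(s-C)e_4=e_1+se_2+s^2e_3+s^3e_4$ satisfies
$$K(s)\wedge K(s')\wedge H=(s'-s)\big[\varphi^{34}+(s^2+ss'+s'^2)\varphi^{23}\big].$$
For the down-type and neutrino couplings, insert this in (1) with $s=\alpha y$, $s'=\alpha'y$ and denominators $s^4-x$, $s'^4-x$. For the up-type coupling, use (5) with $A(z)e_4=K(z+y)$. Each coupling is a non-zero constant times
$$\mathrm{Res}\left[\frac{hfg}{x,\ y^3}\right],\qquad h=\varphi^{34}+\nu y^2\varphi^{23},$$
with $\nu=3,7,19$ for the up-type, down-type and Dirac neutrino couplings. On the families $1,y,y^2$,
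$$Y\propto\begin{pmatrix}h_2&h_1&h_0\\h_1&h_0&0\\h_0&0&0\end{pmatrix}.\tag{8}$$
All three matrices have rank three when the Higgs mode has $\varphi^{34}(0)\ne0$. The rank one formulas of [5] are the special case $\varphi^{34}=0$.

### 3.5 Non-perturbative hierarchies

We now use the corrected superpotential of [7, 8],
$$W=\int\mathrm{Tr}(\Phi\wedge F)+\frac\epsilon2\int\theta\,\mathrm{Tr}(F\wedge F),\tag{9}$$
where $\theta$ is holomorphic. Put $X=\theta_y\partial_x-\theta_x\partial_y$ and $D=\Phi+\epsilon X$. Appendix A.3 shows that, as a formal series in $\epsilon$,
$$Y_\epsilon=\frac1{(2\pi i)^2}\oint t(D^{-1}\varphi_1,D^{-1}\varphi_2,\varphi_3)\,dx\wedge dy,\tag{10}$$
with the cycle of (1). To first order this is the formula of [8]. A related non-commutative residue for diagonal backgrounds appears in [4]. We need more than first order, since an $\epsilon^2$ entry contributes to the leading term of the lightest mass.

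**Theorem 5.** *Let $\mu_u=1$, let $e$ generate $V/\Phi V$, and put*
$$Y_{ij}=Y_{u,\epsilon}(c_1^ie,c_1^je,H),\qquad y_0=Y_{00}|_{\epsilon=0},\qquad \sigma=(c_2\,Xc_1-c_3\,Xc_0)(0),$$
*with $c_3=0$ if $n=2$. Then $Y_{ij}=O(\epsilon^{\lceil (i+j)/2\rceil})$, and*
$$Y_{ij}=y_0\,(2k-1)!!\,(\sigma\epsilon)^k+O(\epsilon^{k+1})\qquad\text{for } i+j=2k.\tag{11}$$

The proof is in Appendix A.4. Take three families and $y_0\neq0$. The leading principal minors begin with
$$y_0,\qquad y_0^2\,\sigma\epsilon,\qquad 2y_0^3\,\sigma^3\epsilon^3 .$$
All $2\times2$ minors are $O(\epsilon)$, and they are $O(\epsilon^2)$ if $\sigma=0$. So **the up-type hierarchy is $(1,\epsilon,\epsilon^2)$ exactly when $\sigma\ne0$**. For a Jordan block of size two or three this holds for generic $\theta$. For size four or five it never holds, because $c_2(0)=c_3(0)=0$.

Size three gives the new $E_7$ model. Take
$$\Phi=\begin{pmatrix}0&1&0\\0&0&1\\-c_0&-c_1&-c_2\end{pmatrix},\qquad c_k\in\mathfrak m,\tag{12}$$
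where $(c_0,c_1)$ and $(c_0,c_2)$ are both coordinate systems. An example is $P=z^3+yz^2+yz+x$. This is a single reconstructible block, and $\Delta=c_0-c_1c_2$ is coprime to $c_0$. By (5) and (6), both tree-level couplings have rank one.

Let $\kappa=Xc_0(0)$ and $\kappa'=Xc_2(0)$, so that $\sigma=-\kappa$. For the down-type families $c_2^ie$ and $c_0^j$, Appendix A.4 gives the leading terms
$$Y_{d,\epsilon}\propto h'(0)\begin{pmatrix}1&O(\epsilon)&O(\epsilon^2)\\O(\epsilon)&-\kappa\epsilon&O(\epsilon^2)\\\kappa'\epsilon&O(\epsilon^2)&2\kappa^2\epsilon^2\end{pmatrix}.\tag{13}$$
For generic Higgs modes and $\kappa\ne0$, both sectors have the hierarchy $(1,\epsilon,\epsilon^2)$. The holomorphic criteria of [9] therefore do not select a unique $E_7$ model.

## 4 Conclusions

At an isolated Yukawa point, the presence of a coupling is fixed by the eigenvalues of the Higgs field, whatever its nilpotent part. The quark couplings are given by (2) and (3), and for regular backgrounds their ranks are intersection numbers of spectral coefficients. Single-block $E_7$ models and the backgrounds of Theorem 4 enlarge the set of models with one heavy family.

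Our results are local and holomorphic. We have not computed kinetic terms or constructed compact embeddings, and we have not treated singlets that spread over the whole seven-brane. In the model (12) the two Higgs fields share a curve, so a separate mechanism is needed to control the $\mu$-term.

## A Appendix

### A.1 Proof of Theorem 3

By Hensel's lemma, each $V_i$ splits holomorphically into blocks on which $\Phi(0)$ has a single eigenvalue. The coupling splits accordingly, and the standing assumption is inherited. A piece vanishes if $t=0$ on it, or if one of its three operators is invertible at the origin. This proves necessity.

For sufficiency, take an allowed piece and rename its blocks $V_i$. Its three operators are nilpotent at the origin. Below, a *kernel vector* is a non-zero vector annihilated by the relevant operator at the origin. Lemma 1 covers most cases, and the following lemma covers the rest.

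**Lemma 3.** *Let $\Phi(0)$ be a single nilpotent Jordan block on $U$, of size at least two. Let $\Psi$ act on $W$, with $\Psi(0)$ nilpotent. If the determinants on $U$ and $U\otimes W$ are coprime, then the coupling on $U\times(U\otimes W)\times(\Lambda^2U\otimes W)^*$ is non-zero.*

*Proof.* Let $P,c_k,A_k$ refer to $U$, and let $e$ be cyclic. The vectors $A_ke$ form a basis of $U$. Take $\varphi_1=e$ and $\varphi_2=e\otimes w$. Up to signs,
$$\eta_1=A_0e,\qquad \eta_2=\sum_kA_ke\otimes(-\Psi)^k\,\mathrm{adj}\big(P(-\Psi)\big)w,\qquad f_2=\det P(-\Psi).$$
Let $\varphi_3$ extract the coefficient of $A_0e\wedge A_1e$ and apply a covector $w^*$.

Write $P(-\Psi)=c_0-\Psi G$, with $G=c_1-c_2\Psi+\cdots$. Then $G(0)$ is nilpotent. Modulo $c_0$, the numerator of (1) is $\pm\det\Psi\cdot w^*(\mathrm{adj}(G)w)$, and $f_2\equiv\pm\det\Psi\det G$. By cancellation,
$$Y=\pm\mathrm{Res}\left[\frac{w^*(\mathrm{adj}(G)w)}{c_0,\ \det G}\right].$$
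Suppose this vanishes for all holomorphic $w,w^*$. Duality gives $\mathrm{adj}(G)\equiv Z\det G \bmod c_0$ for some matrix $Z$. Multiply by $G$ and cancel $\det G$, which is coprime to $c_0$. This gives $GZ\equiv1 \bmod c_0$, which is impossible at the origin. ∎

**Case (U).** If $i\ne j$, or if $i=j$ and there are several Jordan blocks, apply Lemmas 1 and 2. If $i=j$ and there is one Jordan block, Theorem 2 gives $r_u=\mu_u\geq1$.

**Case (D).** By Lemma 1, it suffices to find kernel vectors $u$ in $\mathbf{10}_i$ and $H_0$ in either $\bar{\mathbf 5}$ sector with $u\wedge H_0\ne0$. If one of the pairs $jk$, $lm$ does not contain $i$, any kernel vectors in $\mathbf{10}_i$ and that sector will do.

Otherwise $V_i$ has rank at least three and $\Phi(0)$ is nilpotent. Let $e_1,e_2,\dots$ be a longest Jordan chain in $V_i$, with $e_1$ in the kernel.

- *Rank at least four.* One $\bar{\mathbf 5}$ sector is $\Lambda^2V_i$. For a single Jordan block, take $u=e_1$ and $H_0=e_1\wedge e_4-e_2\wedge e_3$. For several blocks, not all of size one, take $H_0=e_1\wedge e_2$ and $u$ in another block. If $\Phi(0)$ vanishes on $V_i$, use any three independent vectors.
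- *Rank three.* After relabelling, the $\bar{\mathbf 5}$ sectors are $V_i\otimes V_k$ and $V_i\otimes V_m\cong(\Lambda^2V_i\otimes V_k)^*$. If $V_i$ has independent kernel vectors $u,u'$, take $H_0=u'\wedge w$, with $w$ a kernel vector in $V_k$. Otherwise apply Lemma 3.

**Case (N).** Suppose first that $k\ne i,j$. The invariant is the trace of a cycle of maps $V_i\to V_j\to V_k^*\to V_i$, and $\Phi(0)$ has the same eigenvalue on all three spaces. Choose a smallest Jordan block among them. The preceding space has an equivariant surjection onto this block, and the block has an equivariant injection into the following space. These two maps define kernel vectors with non-zero composition, so Lemma 1 applies.

If $k=i$, all eigenvalues involved are zero. Apply Lemma 2 to $V_i^*$. Unless $V_i$ is a single Jordan block of odd size, it gives kernel vectors $v\in V_i^*$ and $H_0\in\Lambda^2V_i$ with non-zero contraction. Take $S=w\otimes v$, with $w$ a kernel vector in $V_j$. Then $S\cdot H_0\ne0$, and Lemma 1 applies.

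Since $2\le\mathrm{rank}\,V_i\le4$, the remaining possibility is a single block of size three. Then Lemma 3 applies with $U=\Lambda^2V_i$ and $W=V_j\otimes\Lambda^3V_i^*$. Indeed, $U\otimes W\cong\mathrm{Hom}(V_i,V_j)$ and $\Lambda^2U\otimes W\cong V_i\otimes V_j$.

The case $k=j$ follows by replacing $V$ with $V^*$. ∎

### A.2 Proof of Theorem 4

Removing the invertible block changes neither $r_u$ nor the ideal $(c_0,c_1)$. So let $\Phi(0)$ be nilpotent, with Jordan sizes $n_1\ge n_2\ge\cdots$. For one block, Theorem 2 gives the first alternative. For several blocks, $c_0\in\mathfrak m^2$ and $\mu_u\ge2$.

Let $\mathcal K\subset V$ be the submodule of decoupled modes. By Lemma 1, every covector supplied by Lemma 2 vanishes on $\mathcal K$. There are two independent such covectors if there are three or more blocks, if $n_1=n_2$, or if $n_2$ is even. In those cases $r_u\ge2$. Since $n\le5$, only the type $(\ell,1)$ with $\ell\ge2$ remains.

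Choose a basis $e,\Phi e,\dots,\Phi^{\ell-1}e,w$ that is a Jordan basis at the origin. Then $(\Phi-s)w=\beta(\Phi)e$, where $s$ and the coefficients of the polynomial $\beta$ lie in $\mathfrak m$. Divide $\beta(z)$ by $z-s$ and absorb the quotient into $w$. This gives
$$(\Phi-s)w=pe,\qquad \alpha(\Phi)e=qw,\qquad P(z)=(z-s)\alpha(z)-pq .$$
Here $\alpha=z^\ell+\sum_{k<\ell}\alpha_kz^k$, and $p,q,s,\alpha_k\in\mathfrak m$. In particular
$$c_0=-s\alpha_0-pq,\qquad c_1=\alpha_0-s\alpha_1 .$$

Put $E(z)=\sum E_kz^k=\dfrac{\alpha(z)-\alpha(\Phi)}{z-\Phi}\,e$. The vectors $E_0,\dots,E_{\ell-1},w$ form a basis. Applying $z-\Phi$ verifies that
$$A(z)e=(z-s)E(z)+qw,\qquad A(z)w=pE(z)+\alpha(z)w .$$
The modes are generated by $e$ and $w$. As $H$ varies, the numerators in (2) fill the ideals
$$J_{ee}=(q,s^2),\qquad J_{ew}=(sp,\ s\alpha_1,\ pq),\qquad J_{ww}=p\,(p,\alpha_0,\alpha_1).$$
We work in $\mathcal R=\mathcal O/(c_1)$, where $-c_0=pq+s^2\alpha_1$ is not a zero divisor.

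Suppose $r_u=1$. Then $\mathcal K$ is exactly the kernel of the covector of the large block, so it contains $w$ and $\mathfrak me$. By duality, $J_{ew}$, $J_{ww}$ and $\mathfrak mJ_{ee}$ lie in $(c_0)$. From $s\alpha_1\in(c_0)$ we get $(c_0)=(pq)$, so $p$ and $q$ are not zero divisors. Then $\mathfrak mq\subset(pq)$ gives $\mathfrak m\mathcal R=(p)$, and $p^2\in(pq)$ gives $(p)=(q)$. Hence $\mu_u=\dim\mathcal R/(p^2)=2$.

Conversely, suppose $\mu_u=2$. As $c_0\in\mathfrak m^2$, we must have $c_1\notin\mathfrak m^2$. So $\mathcal R$ is a power series ring in one variable, in which $c_0$ has order two. Since $s^2\alpha_1$ has order at least three, $p$ and $q$ have order one. Modulo $c_0$, therefore, $J_{ew}=J_{ww}=\mathfrak mJ_{ee}=0$ and $J_{ee}\ne0$. Thus $r_u=1$. ∎

### A.3 Derivation of (10)

Write the connection as $A'+A''$, of types $(1,0)$ and $(0,1)$. Integrating by parts with the Chern–Simons form turns (9) into
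$$W=\int\mathrm{Tr}\big[(\Phi-\epsilon\,d\theta\wedge A')\wedge F^{0,2}\big]-\frac\epsilon2\int d\theta\wedge\mathrm{Tr}(A''\wedge\partial A'').$$
Take $\Phi-\epsilon\,d\theta\wedge A'$ as the new Higgs field. The cubic term is then unchanged. The background has $A''=0$ and a holomorphic Higgs field, again called $\Phi$. A gauge transformation shifts the fluctuations by $(\bar\partial\xi,D\xi)$.

For $i=1,2$, start from the holomorphic mode $(0,\varphi_i)$ and take $\xi=(\rho_i-1)D^{-1}\varphi_i$. Here $\rho_i$ is a cutoff function of $|f_i|$, equal to one near zero. Order by order in $\epsilon$, the two modes are now supported in thin tubes around their curves.

Their product has compact support, so the third mode may be left in holomorphic gauge. The cubic term is proportional to
$$\int\bar\partial\rho_1\wedge\bar\partial\rho_2\wedge t(D^{-1}\varphi_1,D^{-1}\varphi_2,\varphi_3)\,dx\wedge dy,$$
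and Stokes' theorem gives (10).

Formula (10) vanishes if a mode has the form $D\chi$. For the first two modes, one polar divisor disappears. For the third, move $D$ onto the other two, using that $X$ preserves $dx\wedge dy$.

### A.4 Proof of Theorem 5 and of (13)

Near any point, a formal gauge transformation splits $D$ into a block with eigenvalue zero and an invertible block. Indeed, $\mathrm{ad}\,\Phi$ is invertible on the off-diagonal blocks, so these can be removed order by order in $\epsilon$. Modes in the invertible block are pure gauge. If the zero block has rank one, then $b\wedge D^{-1}a=0$ on it, and the up-type residue vanishes to all orders.

**A block of size two.** Let $c_2(0)\ne0$. Write $P=(z^2+\tau z+\delta)R(z)$, with $\tau,\delta\in\mathfrak m$. Modulo $\mathfrak m^2$,
$$c_0=c_2(0)\,\delta,\qquad c_1=c_2(0)\,\tau+c_3(0)\,\delta .$$
So $\delta,\tau$ are coordinates, and $\sigma=c_2(0)^2\gamma$ with $\gamma=X\tau(0)$.

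Give $\delta$ and $\tau$ weight one, and give $\epsilon$ weight two. Then $\epsilon X$ raises weight by at least one. On the zero block,
$$D=\begin{pmatrix}m_{11}+\epsilon X&m_{12}\\m_{21}&m_{22}+\epsilon X\end{pmatrix},$$
where $m_{12}-1$ and the other $m_{ab}$ have positive weight.

Eliminating $\xi_2$ from $D\xi=a$ gives an operator on $\xi_1$. It equals $-\delta/m_{12}$ plus $\epsilon$-dependent terms that raise weight by at least two. At lowest weight, therefore, $D^{-1}a=(-a_2/\delta,\,0)$.

On the Higgs component $h$, the lowest weight part of $D$ is $\tau+\epsilon X_0$, where $X_0$ is $X$ with its coefficients evaluated at the origin. Substitution shows that
$$(\tau+\epsilon X_0)^{-1}1=\sum_{k\ge0}\frac{(2k-1)!!\,(\gamma\epsilon)^k}{\tau^{2k+1}}.\tag{14}$$

The integrand of $Y_{ij}$, relative to $d\delta\wedge d\tau$, thus has weight at least $i+j-2$. Its part of that weight is
$$y_0\,\frac{(c_2(0)\tau+c_3(0)\delta)^{i+j}}{\delta}\sum_k\frac{(2k-1)!!\,(\gamma\epsilon)^k}{\tau^{2k+1}} .$$
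The residue selects the monomials $\epsilon^k/(\delta\tau)$, which have weight $2k-2$. This gives both the order bound and (11).

**Larger blocks.** Put the zero block in companion form, and add $sz^2$ to its characteristic polynomial, with $s$ constant. This leaves $c_0$ and $c_1$ unchanged. For small $s\ne0$, the previous case applies at the origin.

At every other nearby intersection of the matter curves, $c_0=0$ and $c_1\ne0$. The zero block there has rank one and contributes nothing. Each coefficient of $\epsilon$ in (10) is a residue whose denominators are powers of $c_0$ and $\Delta$. By continuity we may let $s\to0$, which proves Theorem 5. ∎

**The down-type matrix.** For (12), use the coordinates $c_0,c_2$ with weight one, and take $e=e_3$. The equation $D\xi=fe$ reads
$$\xi_2=-\epsilon X\xi_1,\qquad \xi_3=-\epsilon X\xi_2,\qquad \sum_kc_k(-\epsilon X)^k\xi_1=-f .$$
The terms with $k\ge1$ raise weight by at least two. At lowest weight, $D^{-1}(fe)=-(f/c_0)e_1$.

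On $\bar{\mathbf 5}_M$ we have $D=c_2+\epsilon X$. The lowest weight part of the coupling is therefore a constant times $h'(0)L_{ij}$, where
$$L_{ij}=\frac1{(2\pi i)^2}\oint\frac{c_2^i}{c_0}\,(c_2+\epsilon X_0)^{-1}c_0^j\;dc_0\wedge dc_2 .$$
Conjugating $c_2+\epsilon X_0$ by $e^{vc_0}$ shifts $c_2$ by $\kappa\epsilon v$. Using (14) with $\tau=c_2+\kappa\epsilon v$ and $\gamma=\kappa'$, we obtain
$$\sum_{i,j}L_{ij}\frac{u^iv^j}{i!\,j!}=\exp\left(-\kappa\epsilon\,uv+\tfrac12\kappa'\epsilon\,u^2\right).$$
Expanding this gives (13).
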